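\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[bottom=3cm, top=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\He}{\mathbb H}
\newcommand{\di}{{\sf d}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\II}{{\rm I\!I}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hT}{\widehat T}
\newcommand{\bt}{\bar\tau}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tubes around characteristic submanifolds]{Tubes around characteristic submanifolds and the limits of Weyl's invariance in sub-Riemannian geometry}
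\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the volume of sub-Riemannian tubes around closed submanifolds of any dimension, with characteristic points allowed. First, in the Heisenberg groups, we show that the volume is determined by the induced metric and contact form up to an explicit remainder, whatever the characteristic set. For horizontal submanifolds we obtain a Weyl polynomial in the classical intrinsic volumes, with error $O(r^{Q+1})$, where $Q$ is the homogeneous dimension. Then, we show that the remainder is really present: characteristic points destroy Weyl's invariance, already for curves, at exactly the order given by our estimate. Finally, on any contact manifold and in any codimension, we prove that the volume has a complete asymptotic expansion as soon as the characteristic points are non-degenerate.
\end{abstract}

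\maketitle

\section{Introduction}

Hotelling \cite{Hotelling} for curves, and Weyl \cite{Weyl} in general, computed the volume of the $r$-neighbourhood of a closed $k$-dimensional submanifold $S\subset\R^n$. For small $r$ it equals
\begin{equation}\label{eq:weyl}
\sum_{j=0}^k\omega_{n-j}V_j(S)\,r^{n-j},
\end{equation}
where $\omega_j$ is the volume of the unit ball of $\R^j$. The \emph{intrinsic volumes} $V_j(S)$ are integrals of polynomials in the curvature tensor of $S$; for instance $V_k$ is the volume and $V_0$ is the Euler characteristic. Thus the volume of the tube has a simple \emph{expansion}, and it is an \emph{invariant} of the induced metric.

Sub-Riemannian counterparts of \eqref{eq:weyl} were first found for hypersurfaces \cite{Balogh,Ritore,BB}. Bossio, Rizzi and Rossi \cite{BRR} then obtained the expansion in every codimension and on every sub-Riemannian manifold. They proved the invariance for curves in the Heisenberg groups, and left open the case of higher dimension. Their results require $S$ to be \emph{non-characteristic}, that is, transverse to the distribution. This is a serious restriction. In a Heisenberg group every closed submanifold with non-zero Euler characteristic has characteristic points, and a horizontal submanifold has no other points. There the cut locus can reach $S$, and the normal exponential map no longer parametrizes the tube. Barilari, Bellini and Rossi \cite{BBR} recently overcame this difficulty for surfaces in the three-dimensional Heisenberg group, under a stability condition on the characteristic points.

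Here we determine what is left of the expansion and of the invariance in the presence of characteristic points, in all dimensions and codimensions. All submanifolds are smooth, closed and embedded. We write $\delta$ for the distance from $S$ and $T(r):=\{\delta<r\}$.

\subsection{Weyl's invariance up to a remainder}

Let $\He=\R^{2d}\times\R$ be the Heisenberg group, with contact form $\theta$, canonical Riemannian extension $g_R$, Lebesgue measure $\mu$ and homogeneous dimension $Q=2d+2$ (see Section~\ref{sec:prel}). An embedding $\iota:S\to\He$ of a manifold of dimension $1\le k\le 2d$ has \emph{induced data}
\[
\bar g:=\iota^*g_R,\qquad \vartheta:=\iota^*\theta .
\]
The norm $|\vartheta|$ is the Reeb angle of \cite{BRR}, and the characteristic points are the zeros of $\vartheta$. Such a point is \emph{non-degenerate} if $\vartheta$ vanishes transversally there. By Thom's transversality theorem, a generic submanifold has only non-degenerate characteristic points. Let $\bar\nabla$ be the Levi-Civita connection of $\bar g$, let $\sigma$ be the symmetric part of $\bar\nabla\vartheta$, and let $\kappa_1\ge\dots\ge\kappa_k$ be its eigenvalues. Put
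\[
\Pi_r:=\prod_{j=2}^k(r+\kappa_1-\kappa_j)+\prod_{j=1}^{k-1}(r+\kappa_j-\kappa_k).
\]
Our first result makes no assumption on the characteristic set. It follows from Theorem~\ref{thm:inv}.

\begin{thm}[Weyl's invariance with remainder]\label{thm:main}
Let $\iota,\iota':S\to\He$ be embeddings with the same induced data, and let $T(r),T'(r)$ be their tubes. There is $C>0$ such that, for all small $r$,
\begin{equation}\label{eq:main}
\big|\mu(T(r))-\mu(T'(r))\big|\le C\,r^{Q+2-k}\int_{\{|\vartheta|\le Cr\}}\Pi_r\de\vol_{\bar g}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
The difference in \eqref{eq:main} is always $O(r^{Q+2-k})$. It is $O(r^{Q+1})$ if $S$ is horizontal, and $O(r^{Q+2})$ if all characteristic points are non-degenerate. Without characteristic points it vanishes for small $r$.
\end{cor}

Indeed $\Pi_r$ is bounded, it equals $2r^{k-1}$ if $\vartheta\equiv0$, and $\{|\vartheta|\le Cr\}$ has volume $O(r^k)$ in the non-degenerate case.

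\begin{rmk}[On the proof]
We never locate the cut locus. The squared distance from $S$ is a min-max of an explicit function. Restricting the range of the maximization, we enlarge $T(r)$ to a \emph{relaxed tube} whose volume is exactly intrinsic, and we estimate the duality gap. The mechanism is akin to the S-lemma of quadratic optimization \cite{PT}. For other extensions of Weyl's principle, to K\"ahler and to contact manifolds, see \cite{BFSW,Faifman}.
\end{rmk}

\subsection{The tube formula for horizontal submanifolds}

The inner metric of a horizontal submanifold is Riemannian, so in this case Weyl's question can be asked literally. For $|\tau|<2\pi$ set
\begin{equation}\label{eq:as}
a(\tau):=\frac\tau2\cot\frac\tau2,\qquad s(\tau):=\frac{\sin(\tau/2)}{\tau/2}.
\end{equation}

\begin{thm}[Weyl's polynomial]\label{thm:hor}
Let $S\subset\He$ be a horizontal submanifold of dimension $k$. Then
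\[
\mu(T(r))=\sum_{j=0}^kc_jV_j(S)\,r^{Q-j}+O(r^{Q+1}),\qquad
c_j:=\frac{2\omega_{2d-j}}{Q-j}\left(\frac1\pi+\int_0^\pi\frac{1-s^{2d}a^j}{\tau^2}\de\tau\right).
\]
\end{thm}

The constants are positive. Hence small tubes detect all the intrinsic volumes of $S$, and the coefficient of $r^Q$ is a multiple of the Euler characteristic.

\subsection{Failure of Weyl's invariance}

The remainders above cannot be improved. In particular, the sub-Riemannian Hotelling theorem of \cite{BRR} is false for curves with characteristic points. We denote by $J$ the complex structure of $\R^{2d}$.

\begin{thm}[Sharpness]\label{thm:fail}
The following statements hold.
\begin{enumerate}[(i)]
\item Let $S\subset\He$ be a closed horizontal curve of length $L$, and let $f$ be its projection to $\R^{2d}$, parametrized by arc length. Then
\[
\mu(T(r))=c_1L\,r^{Q-1}-e_d\,r^{Q+1}\int_0^L\big(3|\ddot f|^2-2\ip{\ddot f}{J\dot f}^2\big)\de u+o(r^{Q+1}),
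\]
where $e_d=\frac1{45}\big(\frac2\pi\big)^{Q+1}\pi^{d-1}\Gamma(\frac72)/\Gamma(d+\frac52)$.
\item If $k\ge1$ and $d\ge2k$, there are two isometric horizontal embeddings of a flat $k$-torus whose tube volumes differ by $cr^{Q+1}+o(r^{Q+1})$, with $c\ne0$.
\item For every $d$, there are two closed curves with the same induced data and with exactly two characteristic points, both non-degenerate, whose tube volumes differ by $cr^{Q+2}+o(r^{Q+2})$, with $c\neq0$.
\end{enumerate}
\end{thm}

For $d=1$ the second term in (i) is $-\frac{32}{45\pi^5}r^5\int|\ddot f|^2$: the tube sees the elastic energy.

\subsection{Complete expansions on contact manifolds}

Our last result needs no symmetry. Non-degeneracy is defined as above, using any local contact form. If $S$ bounds a domain $\Omega$, its \emph{half-tube} is $T(r)\setminus\overline\Omega$.

\begin{thm}[Tube formula with characteristic points]\label{thm:exp}
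Let $M$ be a complete smooth contact sub-Riemannian manifold of dimension $2d+1$, with a smooth positive measure $\mu$, and put $Q=2d+2$. Let $S\subset M$ have codimension $1\le m\le 2d$ and only non-degenerate characteristic points. Then there is an asymptotic expansion to all orders
\begin{equation}\label{eq:exp}
\mu(T(r))\sim\sum_{j=m}^{Q}\alpha_jr^j+\beta\,r^Q\log r+\sum_{(\gamma,l)}\alpha_{\gamma,l}\,r^\gamma(\log r)^l,\qquad r\to0 .
\end{equation}
In the last sum $\gamma>Q$ is rational, $l\in\N$, and only finitely many terms have $\gamma$ below any given bound. The same holds for half-tubes.
\end{thm}

In $\He$, by Corollary~\ref{cor:main}, all coefficients of order $\gamma<Q+2$ in \eqref{eq:exp} depend only on the induced data. We compute $\beta$ in Proposition~\ref{prop:log}.

\begin{rmk}[Related results]
For $M=\He$, $d=m=1$ and geometrically stable characteristic points, the expansion of half-tubes is the main result of \cite{BBR}. In that case \cite{BBR} gives more: the exponents are integers, $l\le1$, and the coefficients are described as distributions on $S$. We do not decide whether non-integer exponents can occur in \eqref{eq:exp}.
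\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:prel} introduces a generating function for the distance from $S$. Relaxed tubes are built in Section~\ref{sec:relaxed}, and their invariance is proved in Section~\ref{sec:inv}. Theorems~\ref{thm:hor}, \ref{thm:fail} and \ref{thm:exp} are proved in Sections~\ref{sec:hor}, \ref{sec:fail} and \ref{sec:exp}, respectively.

\section{Preliminaries}\label{sec:prel}

Our general reference for sub-Riemannian geometry is \cite{ABB}.

\subsection{The Heisenberg groups}
The product and the contact form of $\He$ are
\[
(x,z)\star(x',z')=\big(x+x',z+z'+\tfrac12\ip{Jx}{x'}\big),\qquad\theta=dz-\tfrac12\ip{Jx}{dx}.
\]
The metric on $\ker\theta$ is $|dx|^2$, and $g_R=|dx|^2+\theta^2$. Together with \eqref{eq:as} we use the positive function $b(\tau):=(1-a)/\tau^2$. One has
\begin{equation}\label{eq:ids}
s^{-2}=a^2+\tfrac{\tau^2}4=a-\tau a',\qquad s'=-\tau bs,\qquad a'=\tau\big(ab-\tfrac14\big),\qquad s^2a''=-2b .
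\end{equation}
In particular $a$ is strictly concave. The distance $\di$ satisfies
\begin{equation}\label{eq:dist}
\tfrac12\di\big(0,(w,Z)\big)^2=\sup_{|\tau|<2\pi}\Big\{\tfrac12a(\tau)|w|^2+\tau Z\Big\},
\end{equation}
see \cite{BGG,Li}. Indeed, for $|\tau|<2\pi$ the geodesic with initial covector $(h,\tau)$ is minimizing, has length $|h|$, and ends at $w=se^{J\tau/2}h$, $Z=-\frac12a'|w|^2$. Then $\tau$ maximizes the bracket, whose value is $\frac12|h|^2$ by \eqref{eq:ids}. This covers all points with $w\ne0$, while $\di^2=4\pi|Z|$ if $w=0$.

\subsection{A generating function}
Write $\iota=(f,\zeta)$ and $g:=\ip{df}{df}=\bar g-\vartheta^2$. Note that $|\vartheta|\le1$, that $f$ is an immersion where $|\vartheta|<1$, and that
\begin{equation}\label{eq:dtheta}
d\vartheta(u,u')=-\ip{J\,df(u)}{df(u')}.
\end{equation}
For $q\in S$, $p=(x,z)\in\He$ and $|\tau|<2\pi$, define
\begin{gather*}
(w,Z):=\iota(q)^{-1}\star p,\qquad F(q,\tau;p):=\tfrac12a(\tau)|w|^2+\tau Z,\\
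h:=\big(a-\tfrac\tau2J\big)w=s^{-1}e^{-J\tau/2}w,\qquad t:=\partial_\tau F,\qquad\xi:=\ip h{df}+\tau\vartheta .
\end{gather*}
For fixed $(q,\tau)$, the pair $(h,t)$ is a system of coordinates for $p$, and $\de\mu=s^{2d}\de h\de t$. By \eqref{eq:dist} and concavity, $F\le\frac12\di(\iota(q),p)^2$, with equality if $t=0$.

\begin{lem}\label{lem:F}
With $d$ and $\bar\nabla$ acting on the variable $q$, we have
\begin{align}
F&=\tfrac12|h|^2+\tau t,& dF&=-\xi,\qquad\qquad\partial_\tau^2F=-b|h|^2,\label{eq:F1}\\
A&:=\bar\nabla^2F=ag-\tau\sigma-\ip h{\bar\nabla^2f},& v&:=d\partial_\tau F=\tfrac12\ip{Jh}{df}-a\vartheta-\tau b\,\xi.\label{eq:F2}
\end{align}
\end{lem}
\begin{proof}
We have $dw=-df$ and $dZ=-\vartheta+\frac12\ip{Jw}{df}$. Together with \eqref{eq:ids}, this gives \eqref{eq:F1}. The formula for $A$ is the symmetric part of $-\bar\nabla\xi$. That for $v$ follows from $\partial_\tau h=(\tau b-\frac12J)h$.
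\end{proof}

\section{Relaxed tubes}\label{sec:relaxed}

By \eqref{eq:dist}, $\frac12\delta(p)^2=\min_q\sup_\tau F$. We now keep only those $\tau$ for which $a\bar g-\tau\sigma$, the main part of $A$, is safely positive. Set $\ell_j(\tau):=a(\tau)-\tau\kappa_j$ and
\[
\tau_+:=\pi-2\arctan(2\kappa_1),\qquad\tau_-:=-\pi-2\arctan(2\kappa_k).
\]
These are Lipschitz functions on $S$, with values in compact subsets of $(0,2\pi)$ and $(-2\pi,0)$, and $\ell_1(\tau_+)=\ell_k(\tau_-)=0$. (For quadratic surfaces and $d=1$, the constant $\tau_+/2$ appears in the cut time computed in \cite{BBR}.) Each $\ell_j$ is concave, with $\ell_j(0)=1$ and $\ell_j(\tau_\pm)\ge0$. Hence
\begin{equation}\label{eq:ell}
\ell_j(\tau)\ge\tfrac1{2\pi}\min\{\tau_+-\tau,\tau-\tau_-\}\quad\text{on }[\tau_-,\tau_+].
\end{equation}
Moreover, by \eqref{eq:ids},
\begin{equation}\label{eq:slope}
\ell_1'(\tau_+)=-\frac1{\tau_+s(\tau_+)^2},\qquad\ell_k'(\tau_-)=-\frac1{\tau_-s(\tau_-)^2}.
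\end{equation}

By convolution in charts, choose smooth functions $\tau_\pm^r$, depending only on $r$ and on the induced data, with
\[
|\tau^r_\pm-\tau_\pm|\le Cr,\qquad|d\tau^r_\pm|\le C,\qquad|\bar\nabla^2\tau^r_\pm|\le C/r .
\]
If $\tau_\pm$ are smooth we take $\tau_\pm^r=\tau_\pm$. Let $K$ be a large constant, and put $\bt_\pm:=\tau^r_\pm\mp Kr$. In this section $C$ and $O(\cdot)$ may depend on $\iota$ but not on $K$, while $C_K$ and $O_K(\cdot)$ may depend on both. The radius $r$ is always small in terms of $\iota$ and $K$.

\begin{defn}[Relaxed tubes and saddles]
Let $G_p(q):=\max\{F(q,\tau;p)\mid\bt_-(q)\le\tau\le\bt_+(q)\}$. The \emph{relaxed tube} is
\[
\hT(r):=\{p\in\He\mid\min\nolimits_SG_p<r^2/2\}\supset T(r).
\]
A \emph{saddle} of $p$ is a pair $(q,\tau)$ with $0<F<r^2/2$, of one of the following types:
\begin{itemize}
\item[$(0)$] $\bt_-(q)<\tau<\bt_+(q)$, $t=0$ and $\xi=0$;
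\item[$(\pm)$] $\tau=\bt_\pm(q)$, $\pm t\ge0$ and $\xi=t\,d\bt_\pm$.
\end{itemize}
\end{defn}

Fix $\tau_0\in(0,1)$ such that $3\tau_0\le|\tau_\pm|$ on $S$ and $\ell_j\ge\frac12$ on $[-\tau_0,\tau_0]$. Testing with $\tau=0,\pm\tau_0$ gives $G_p\ge\max\{\frac12|w|^2,\tau_0|Z|\}$. Since $S$ is compact and embedded, the set $\{G_p\le r^2\}$ has $\bar g$-diameter at most $C_0r$, with $C_0$ independent of $K$. At a saddle, \eqref{eq:F1} gives $|h|<r$ and $0\le\tau t<r^2/2$. The equation for $\xi$ then shows that
\begin{equation}\label{eq:small}
|\vartheta_q|\le Cr\qquad\text{at every saddle with }|\tau|\ge\tau_0 .
\end{equation}

\begin{lem}\label{lem:saddle}
Let $K$ be large enough. A point $p$ has a saddle if and only if $p\in\hT(r)\setminus\iota(S)$. The saddle $(q,\tau)$ is then unique, and $F(q,\tau;p)=G_p(q)=\min_SG_p$.
\end{lem}
\begin{proof}
Write the admissible values of $\tau$ as $\tau_c(q):=(1-c)\bt_-(q)+c\,\bt_+(q)$, with $c\in[0,1]$. If $(w,Z)\ne0$, then $F$ is either strictly concave or linear and non-constant in $\tau$, so it has a unique maximum point $\tau_c(q)$. Hence $G_p$ is differentiable at $q$, with $dG_p=-\xi+t\,d\tau_c$. Thus, if $p\in\hT(r)\setminus\iota(S)$, any minimum point of $G_p$ gives a saddle.

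Conversely, let $(q,\tau)$ be a saddle. By concavity $F=G_p(q)$. It remains to show that $G_p(q')>G_p(q)$ for $q'=\exp_qu$, $0<|u|\le C_0r$.

Suppose first that $|\tau|\le\tau_0$. The saddle has type $(0)$, and $\tau':=\tau-\frac12\vartheta(u)$ is admissible at $q'$. We have $v=-a\vartheta+O(r)$ and $g=\bar g-\vartheta^2$. By Lemma~\ref{lem:F} and Taylor's formula,
\[
F(q',\tau')-F(q,\tau)=\tfrac12A(u,u)-\tfrac12\vartheta(u)v(u)+O(r|u|^2)=\tfrac12(a\bar g-\tau\sigma)(u,u)+O(r|u|^2)>0 .
\]

Suppose now that $|\tau|>\tau_0$, and write $\tau=\tau_c(q)$. The function $\phi:=F(\cdot,\tau_c(\cdot);p)$ satisfies $\phi\le G_p$, $\phi(q)=G_p(q)$ and $d_q\phi=0$. Its Hessian is
\begin{equation}\label{eq:B}
B:=\bar\nabla^2\phi=A+v\otimes d\tau_c+d\tau_c\otimes v-b|h|^2d\tau_c\otimes d\tau_c+t\,\bar\nabla^2\tau_c .
\end{equation}
On the ball of radius $C_0r$ about $q$, by \eqref{eq:small}, the quantities $\vartheta,w,h,v,dZ$ are $O(r)$, and so $Z,t$ are $O(r^2)$. Therefore, on this ball,
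\begin{equation}\label{eq:B2}
B=a(\tau_c)\bar g-\tau_c\sigma+O(r)\ge\Big(\frac K{2\pi}-C\Big)r\,\bar g,
\end{equation}
by \eqref{eq:ell}. For large $K$, the function $\phi$ is strictly convex along geodesics from $q$, and we conclude.
\end{proof}

From now on $K$ is as in Lemma~\ref{lem:saddle}. Let $N_q:=\{(h,\tau)\in\R^{2d+1}\mid\xi=0\}$, with its Euclidean measure $\de\lambda$. Let $B_\pm$ be the form \eqref{eq:B} for $\tau_c=\bt_\pm$, and set
\[
\mathcal J:=-\det\begin{pmatrix}A&v\\v^T&-b|h|^2\end{pmatrix}=b|h|^2\det A+\ip{\adj(A)v}v .
\]
Determinants are computed in $\bar g$-orthonormal bases.

\begin{lem}\label{lem:volume}
We have $\mu(\hT(r))=\int_S(W_0+W_++W_-)\de\vol_{\bar g}$, where
\begin{align*}
W_0(q)&=\int_{N_q\cap\{|h|<r,\ \bt_-<\tau<\bt_+\}}s^{2d}\mathcal J\de\lambda,\\
W_\pm(q)&=\frac{s(\bt_\pm)^{2d}}{\sqrt{1-|\vartheta|^2}}\int_{\pm t>0}\int_{\{\ip h{df}=t\,d\bt_\pm-\bt_\pm\vartheta,\ \ |h|^2+2\bt_\pm t<r^2\}}\det B_\pm\de h\de t,
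\end{align*}
and $W_\pm:=0$ where $|\vartheta|>\frac12$. Restricting the integrals to a Borel set of saddles gives the measure of the corresponding set of points $p$.
\end{lem}
\begin{proof}
Let $0$ be a regular value of a map $\Theta(y,p)\in\R^l$, with $y\in\R^l$. The pull-back of $\de\mu(p)$ to $\{\Theta=0\}$ is $|\det\partial_y\Theta|$ times the Leray measure, that is, the quotient of $\de y\de\mu(p)$ by $\de\Theta$. By Lemma~\ref{lem:saddle} and the area formula, it suffices to compute this for each type of saddle.

For type $(0)$ take $y=(q,\tau)$ and $\Theta=(-\xi,t)$. The map $(h,\tau)\mapsto\xi$ is an orthogonal projection, because $(df,\vartheta)$ is an isometric injection of $(T_qS,\bar g)$. So the Leray measure is $s^{2d}\de\lambda\de\vol_{\bar g}$, and $|\det\partial_y\Theta|=|\mathcal J|$. If $h\ne0$, then $G_p$ is smooth near its minimum point $q$, with Hessian $A+v\otimes v/(b|h|^2)$, so $\mathcal J\ge0$. The set $\{h=0\}$ is null in $N_q$ unless $\vartheta_q=0$, and in that case $\mathcal J$ vanishes on it.

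For type $(\pm)$ take $y=q$ and $\Theta=d\phi$. By \eqref{eq:small}, $f$ is an immersion at $q$, and $h\mapsto\ip h{df}$ is a submersion with Jacobian $\sqrt{1-|\vartheta|^2}$. Finally $\partial_y\Theta=B_\pm$ is positive by \eqref{eq:B2}.
\end{proof}

\begin{prop}\label{prop:gap}
If the saddle of $p$ has type $(0)$, then $p\in T(r)$. If it has type $(\pm)$, then
\begin{equation}\label{eq:gap}
F\le\tfrac12\delta(p)^2\le F+C_Kr^3 .
\end{equation}
Consequently $\mu\big(\hT(r)\setminus T(r)\big)\le C_Kr^{Q+2-k}\int_{\{|\vartheta|\le Cr\}}\Pi_r\de\vol_{\bar g}$.
\end{prop}
\begin{proof}
For type $(0)$ we have $\frac12\di(\iota(q),p)^2=F<r^2/2$. The first inequality in \eqref{eq:gap} follows from Lemma~\ref{lem:saddle}. For the second we treat type $(+)$; type $(-)$ is the same, with $\kappa_k$ in place of $\kappa_1$ and the signs of $t$ and of the slope reversed.

Let $e$ be a unit eigenvector for $\kappa_1$, let $q_u:=\exp_q(ue)$, and freeze $\tau=\bt_+(q)$. For $u=O(r)$, by \eqref{eq:F2} and \eqref{eq:small},
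\[
\partial_\tau F(q_u,\tau)=t+u\,v(e)+\tfrac12u^2\big(\ell_1'(\tau_+)+O_K(r)\big).
\]
Here $0\le t\le Cr^2$, $v=O(r)$, and $\ell_1'(\tau_+)\le-1/2\pi$ by \eqref{eq:slope}. So this function vanishes at some $u\in[0,Cr]$. For such $u$, using $|\xi|\le Cr^2$ and $A(e,e)=O_K(r)$,
\[
\tfrac12\di(\iota(q_u),p)^2=F(q_u,\tau)\le F(q,\tau)+|\xi|u+C_Kru^2\le F(q,\tau)+C_Kr^3 .
\]

Thus each point of $\hT(r)\setminus T(r)$ has a saddle of type $(\pm)$ with $r^2/2-C_Kr^3\le F<r^2/2$. Fix $q$, and let $\nu$ be the component of $h$ normal to $df(T_qS)$. Then $\nu$ ranges in a $(2d-k)$-dimensional ball of radius $r$. For fixed $\nu$, the derivative of $F=\frac12|h|^2+\bt_\pm t$ with respect to $t$ is $\bt_\pm+O(r)$, so $t$ ranges in an interval of length at most $C_Kr^3$. By \eqref{eq:B2}, in an eigenbasis of $\sigma$ the diagonal entries of $B_+$ are $\tau_+(\kappa_1-\kappa_j)+O_K(r)$, and those of $B_-$ are $|\tau_-|(\kappa_j-\kappa_k)+O_K(r)$. Hadamard's inequality gives $\det B_\pm\le C_Kr\,\Pi_r$. We conclude by Lemma~\ref{lem:volume} and \eqref{eq:small}, since $(2d-k)+3+1=Q+2-k$.
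\end{proof}

\section{Weyl's invariance for relaxed tubes}\label{sec:inv}

In this section we prove Theorem~\ref{thm:main}. We adapt Weyl's averaging argument, written with double forms as in \cite{Gray}, to the bordered matrix in $\mathcal J$. Fix $q\in S$ and $\bar g$-normal coordinates at $q$, and denote by $f_i,f_{ij}$ the derivatives of $f$. Let $\mathcal M(h)$ be the symmetric matrix, with indices $0,\dots,k$, given by
\[
\mathcal M_{00}=0,\qquad\mathcal M_{0i}=\tfrac12\ip{Jh}{f_i},\qquad\mathcal M_{ij}=-\ip h{f_{ij}},\qquad 1\le i,j\le k.
\]

\begin{lem}\label{lem:average}
Let $\mathcal N$ be a constant matrix, and suppose that the sphere $\{h\mid\ip h{f_i}=\beta_i\ \forall i,\ |h|=\rho\}$ is not empty. Its radius, its dimension, and the mean value on it of any minor of $\mathcal N+\mathcal M(h)$ depend only on $d,\rho,\beta,\mathcal N$ and on the $2$-jet of the induced data at $q$.
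\end{lem}
\begin{proof}
Call \emph{intrinsic} any quantity with this property. Identify matrices with elements of $\Lambda^1\otimes\Lambda^1$ in the commutative algebra $\bigoplus_j\Lambda^j\R^{k+1}\otimes\Lambda^j\R^{k+1}$. The minors of order $j$ of a matrix are the coefficients of its $j$-th power divided by $j!$. We have $\mathcal M(h)=\ip hY$, where
\[
Y:=-\sum f_{ij}\,e^i\otimes e^j-\tfrac12\sum Jf_i\,(e^i\otimes e^0+e^0\otimes e^i).
\]
The elements $\ip Y{f_l}$ are intrinsic, because $\ip{f_{ij}}{f_l}=\frac12(\partial_ig_{jl}+\partial_jg_{il}-\partial_lg_{ij})$ and because of \eqref{eq:dtheta}. So is $\ip YY$. Indeed its coefficients are combinations of $\ip{Jf_i}{Jf_l}=g_{il}$ and of
\begin{align*}
\ip{f_{ij}}{f_{ln}}-\ip{f_{lj}}{f_{in}}&=\partial_l\ip{f_{ij}}{f_n}-\partial_i\ip{f_{lj}}{f_n},\\
\ip{f_{ij}}{Jf_l}-\ip{f_{lj}}{Jf_i}&=\partial_j\ip{f_i}{Jf_l}.
\end{align*}
Split $h=h^\top+\nu$ and $Y=Y^\top+Y^\perp$ along the span of the $f_l$ and its orthogonal complement. Then $h^\top=\sum c^lf_l$ for any solution of $gc=\beta$. Hence $|h^\top|$, $|\nu|$ and $\ip{h^\top}Y$ are intrinsic. So is $\ip{Y^\top}{Y^\top}$, which is determined by $g$ and the $\ip Y{f_l}$, and therefore $\ip{Y^\perp}{Y^\perp}$ is intrinsic too. The mean value of $\ip\nu Y^j$ on the sphere is zero for odd $j$. For even $j$ it is $|\nu|^j\ip{Y^\perp}{Y^\perp}^{j/2}$ times a constant depending on $j$ and on the rank of $g$ and $d$; this is a polynomial identity in $Y$, so it holds in any commutative algebra. The binomial formula completes the proof.
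\end{proof}

\begin{thm}\label{thm:inv}
The volume $\mu(\hT(r))$ depends only on $d$, $r$, $K$ and the induced data.
\end{thm}
\begin{proof}
We show this for each density in Lemma~\ref{lem:volume}. If $|\vartheta_q|<1$, slice $N_q$ by the value of $\tau$. The slices are the affine spaces $\{\ip h{df}=-\tau\vartheta\}$, and $\de\lambda=(1-|\vartheta|^2)^{-1/2}\de h\de\tau$. If $|\vartheta_q|=1$, then $\tau=0$ on $N_q$, and $N_q$ is itself such a space. Fix also $|h|$. By \eqref{eq:F2}, the bordered matrix defining $\mathcal J$ then has the form $\mathcal N+\mathcal M(h)$, where $\mathcal N$ depends only on $\tau$, $|h|$ and the induced data. Lemma~\ref{lem:average} settles the case of $W_0$.

For $W_\pm$, fix $t$ and $|h|$, and recall that $\xi=t\,d\bt_\pm$. By \eqref{eq:B}, $B_\pm$ is the restriction of
\[
\begin{pmatrix}A+t\bar\nabla^2\bt_\pm&v\\v^T&-b|h|^2\end{pmatrix}
\]
to the graph of $d\bt_\pm$. This matrix is again of the form $\mathcal N+\mathcal M(h)$. By the Cauchy--Binet formula, $\det B_\pm$ is a combination of its minors with coefficients depending only on $d\bt_\pm$, and Lemma~\ref{lem:average} applies.
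\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K$ large enough for both embeddings. Their relaxed tubes have the same volume by Theorem~\ref{thm:inv}. Apply Proposition~\ref{prop:gap} to each of them.
\end{proof}

\section{The volume of tubes around horizontal submanifolds}\label{sec:hor}

Let $\vartheta\equiv0$. Then $f$ is an isometric immersion, with second fundamental form $\II=\bar\nabla^2f$. We identify $T_qS$ with $P:=df(T_qS)$. By \eqref{eq:dtheta} we have $P\perp JP$. Differentiating this relation, we see that the form
\begin{equation}\label{eq:cubic}
\mathcal C(u,u',u''):=\ip{\II(u,u')}{Ju''}
\end{equation}
on $P$ is totally symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:hor}]
Here $\bt_\pm=\pm\bt$, with $\bt=\pi-Kr$. In Lemma~\ref{lem:volume}, the vector $h$ ranges over the ball of radius $r$ in $P^\perp$, and $B_\pm=A=a-\ip h\II$. Weyl's computation of \eqref{eq:weyl} is local, so it applies to immersions, and by homogeneity it reads
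\[
\int_S\int_{|h|<r}\det A\de h\de\vol_g=\sum_j\omega_{2d-j}V_j(S)\,a^jr^{2d-j}.
\]
Put $U_j:=\omega_{2d-j}V_j(S)r^{Q-j}/(Q-j)$. Integrating in the radius we get
\[
\int_S\int_{|h|<r}\frac{r^2-|h|^2}2\det A=\sum_ja^jU_j,\qquad\int_S\int_{|h|<r}|h|^2\det A=\sum_j(2d-j)a^jU_j .
\]
Write $h=h'-J\eta$, with $\eta\in P$ and $h'\perp P+JP$. Then $v=\frac12\eta$, and $A=a-\ip{h'}\II+\mathcal C(\eta,\cdot,\cdot)$ is the Hessian of a function of $\eta$. So the columns of $\adj A$ are divergence-free in $\eta$. Integrating by parts, and using $\tr\adj A=\partial_a\det A$, we find
\[
\int_S\int_{|h|<r}\ip{\adj(A)\eta}\eta=\int_S\int_{|h|<r}\frac{r^2-|h|^2}2\tr\adj A=\sum_jj\,a^{j-1}U_j .
\]
In $W_\pm$ the variable $t$ ranges over an interval of length $(r^2-|h|^2)/2\bt$. Hence $\mu(\hT(r))=\sum_jC_j(\bt)U_j$, where
\[
C_j(\bt):=2\int_0^{\bt}s^{2d}\Big((2d-j)\,b\,a^j+\tfrac j4a^{j-1}\Big)\de\tau+\frac2{\bt}\,s(\bt)^{2d}a(\bt)^j .
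\]
By \eqref{eq:ids},
\begin{equation}\label{eq:Cj}
C_j'(\tau)=-2s^{2d}a^j/\tau^2 .
\end{equation}
Since $C_j(\tau)-2/\tau\to0$ as $\tau\to0$, it follows that $C_j(\pi)U_j=c_jV_j(S)r^{Q-j}$. Since $a(\pi)=0$, it also follows that $C_j(\bt)-C_j(\pi)=O(r^{j+1})$. Thus $\mu(\hT(r))$ equals the stated polynomial up to $O(r^{Q+1})$. By Proposition~\ref{prop:gap}, so does $\mu(T(r))$.
\end{proof}

\section{Failure of Weyl's invariance}\label{sec:fail}

We compute the leading term of $\mu(\hT(r)\setminus T(r))$ in two situations:
\begin{itemize}
\item[(H)] $S$ is horizontal;
\item[(C)] $S$ is a curve, and near each characteristic point $\vartheta=\kappa u\,du$, where $\kappa\ne0$ is a constant and $u$ is the arc length of $f$.
\end{itemize}
In both cases $\tau_\pm$ are smooth. Constants may now depend on $K$. At a characteristic point $q$, let $P$, $\II$, $\mathcal C$ be the tangent space of $f$, its second fundamental form, and the form \eqref{eq:cubic}. For either sign, put $\tau:=\tau_\pm(q)$, $s:=s(\tau)$ and $\alpha:=K/(|\tau|s^2)$. For $y\in P^\perp$ with $|y|<1$, put $\rho:=\sqrt{1-|y|^2}$, and define on $P$
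\begin{gather*}
\Psi(\eta):=\tfrac\alpha2|\eta|^2-\tfrac12\ip{e^{-J\tau/2}y}{\II(\eta,\eta)}+\tfrac16\sin(\tau/2)\,\mathcal C(\eta,\eta,\eta),\\
\Delta(\epsilon,\eta):=\Psi(\epsilon)-\Psi(\eta)-\ip{\nabla\Psi(\eta)}{\epsilon-\eta},\qquad
I_\pm(q,y):=\int_{|\eta|<\rho}\min_{|\epsilon|=\rho}\Delta(\epsilon,\eta)\,\det\nabla^2\Psi(\eta)\de\eta .
\end{gather*}
Note that $\nabla^2\Psi(\eta)=\alpha-\ip{e^{-J\tau/2}(\eta+y)}\II$, which is positive on the unit ball for large $K$.

\begin{lem}\label{lem:defect}
In cases {\rm(H)} and {\rm(C)}, respectively, $\mu(\hT(r)\setminus T(r))$ equals
\begin{align}
&r^{Q+1}\sum_\pm\frac{s^Q}{|\tau|}\int_S\int_{y\perp P+JP,\ |y|<1}I_\pm\de y\de\vol_g+o(r^{Q+1}),\label{eq:defH}\\
&r^{Q+2}\sum_{\vartheta_q=0}\sum_\pm\frac{s^Q}{\tau^2|\kappa|}\int_{y\perp P,\ |y|<1}I_\pm\de y+o(r^{Q+2}).\label{eq:defC}
\end{align}
\end{lem}
\begin{proof}
By Proposition~\ref{prop:gap} we only need to consider points $p$ with a saddle $(q,\bt)$ of type $(\pm)$ and $F=r^2/2+O(r^3)$. In case (C), $q$ lies at distance $O(r)$ from a characteristic point, at which we evaluate $P$, $\II$ and $\tau$. There $d\bt_\pm=O(r)$, $g=\bar g+O(r^2)$, $\sigma=\kappa\bar g+O(r^2)$ and $\bar\nabla^2f=\II+O(r)$. In both cases $\xi=O(r^3)$, and $a(\bt)g-\bt\sigma=\alpha r\bar g+O(r^2)$ by \eqref{eq:slope}.

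Write $h=re^{-J\tau/2}(\eta+y)$, with $\eta\in P$ and $y\perp P$, so that $w=rs(\eta+y)+O(r^2)$. For bounded $\epsilon\in P$ let $q':=\exp_q(rs(\eta-\epsilon))$. At $(q',\bt)$ we have $w=rs(\epsilon+y)+O(r^2)$, and hence $A=r\nabla^2\Psi(\epsilon)+O(r^2)$. In particular $B_\pm=r\nabla^2\Psi(\eta)+O(r^2)$ at $q$. Integrating $A$ twice, and then using the first identity in \eqref{eq:F1}, we obtain
\begin{align}
F(q',\bt)&=F(q,\bt)+r^3s^2\Delta(\epsilon,\eta)+O(r^4),\label{eq:e1}\\
2\bt\,\partial_\tau F(q',\bt)&=r^2(\rho^2-|\epsilon|^2)+O(r^3).\label{eq:e2}
\end{align}
We claim that, locally uniformly for $|\eta|^2+|y|^2<1$,
\begin{equation}\label{eq:e3}
\tfrac12\delta(p)^2=F(q,\bt)+r^3s^2\min_{|\epsilon|=\rho}\Delta(\epsilon,\eta)+o(r^3).
\end{equation}
By \eqref{eq:e2}, within $O(r)$ of any point of the sphere $|\epsilon|=\rho$ there is an $\epsilon$ with $\partial_\tau F(q',\bt)=0$. For it $\frac12\di(\iota(q'),p)^2=F(q',\bt)$, and \eqref{eq:e1} gives the upper bound. Conversely, let $q'$ realize $\delta(p)$. Then $\epsilon$ is bounded, because $G_p(q')\le r^2$. Since $\partial^2_\tau F=O(r^2)$, testing \eqref{eq:dist} with $\bt\pm\sqrt r$ gives
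\[
\tfrac12\delta(p)^2\ge F(q',\bt)+\sqrt r\,|\partial_\tau F(q',\bt)|-O(r^3).
\]
By \eqref{eq:gap}, \eqref{eq:e1} and \eqref{eq:e2}, this forces $|\epsilon|^2=\rho^2+O(\sqrt r)$. The lower bound now follows from $\frac12\delta(p)^2\ge F(q',\bt)$.

Fix $q$ and the normal component $\nu$ of $h$. By \eqref{eq:e3}, the set of $t$ for which $F<r^2/2\le\frac12\delta(p)^2$ has measure $r^3s^2|\tau|^{-1}\min_{|\epsilon|=\rho}\Delta+o(r^3)$. This measure is $O(r^3)$ uniformly, by \eqref{eq:gap}. We insert it in Lemma~\ref{lem:volume} and use dominated convergence. In case (H), $\tau=\pm\pi$, the condition $h\perp P$ means $y\perp JP$, and $\de\nu=r^{2d-k}\de\eta\de y$. In case (C), the tangential component of $h$ is $-\tau\kappa u$ to leading order. So $\eta+y$ ranges over the whole unit ball, and $\de u\de\nu=r^{2d}|\tau\kappa|^{-1}\de\eta\de y$ to leading order.
\end{proof}

\begin{lem}\label{lem:I}
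If $k=1$ and $\Psi=\frac{\alpha'}2\eta^2+\frac{c}6\eta^3$, then $I_\pm=\frac13\alpha'^2\rho^3+\frac1{45}c^2\rho^5$. If $\Psi=\frac12\ip{(\alpha-\Lambda)\eta}\eta$, where $\Lambda$ is symmetric with largest eigenvalue $\Lambda_{\max}$, then
\[
I_\pm=\frac{\omega_k\rho^{k+2}}{k+2}\int_{\Lambda_{\max}}^\alpha\det(x-\Lambda)\de x .
\]
\end{lem}
\begin{proof}
Change variable to $\varsigma=\nabla\Psi(\eta)$. By convexity,
\[
I_\pm=\int\Big(\max_{|\eta|\le\rho}\big(\ip\varsigma\eta-\Psi(\eta)\big)-\max_{|\epsilon|=\rho}\big(\ip\varsigma\epsilon-\Psi(\epsilon)\big)\Big)\de\varsigma,
\]
and the integrand vanishes outside $\nabla\Psi(\{|\eta|<\rho\})$. In the first case this set is the interval $|\varsigma-\frac12c\rho^2|<\alpha'\rho$. On it, the first maximum has integral $\int_{-\rho}^\rho(\frac{\alpha'}2\eta^2+\frac c3\eta^3)(\alpha'+c\eta)\de\eta=\frac13\alpha'^2\rho^3+\frac2{15}c^2\rho^5$. The second equals $\rho|\varsigma-\frac16c\rho^2|-\frac12\alpha'\rho^2$, and has integral $\frac19c^2\rho^5$.

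In the second case, differentiation under the integral gives
\[
\partial_\alpha I_\pm=\det(\alpha-\Lambda)\int_{|\eta|<\rho}\frac{\rho^2-|\eta|^2}2\de\eta=\frac{\omega_k\rho^{k+2}}{k+2}\det(\alpha-\Lambda).
\]
By its definition, $I_\pm\to0$ as $\alpha\downarrow\Lambda_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
\textbf{Proof of (i).} Here $\tau=\pm\pi$ and $s=2/\pi$. In Lemma~\ref{lem:I} we have $\alpha'=\alpha\pm\ip{Jy}{\ddot f}$ and $c^2=\ip{\ddot f}{J\dot f}^2$. On the unit ball of $\R^{2d-2}$,
\[
\int\rho^5\de y=\pi^{d-1}\frac{\Gamma(7/2)}{\Gamma(d+5/2)},\qquad\int y_i^2\rho^3\de y=\frac15\int\rho^5\de y .
\]
So the coefficient of $r^{Q+1}$ in \eqref{eq:defH} is $c'K^2L+e_d\int(3|\ddot f|^2-2\ip{\ddot f}{J\dot f}^2)$, for a constant $c'$ depending only on $d$. On the other hand, \eqref{eq:Cj} gives $\mu(\hT(r))=c_1Lr^{Q-1}+c''K^2Lr^{Q+1}+O(r^{Q+2})$. Since $\mu(T(r))$ does not depend on $K$, we have $c'=c''$, and (i) follows.

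\textbf{Proof of (ii).} Let $\gamma_1,\dots,\gamma_k$ be simple closed plane curves of length one, with curvatures $\varkappa_i$. Their product is an isometric embedding $f$ of $\R^k/\mathbb Z^k$ in $\R^{2k}$, which we place in a $d$-dimensional subspace orthogonal to its image under $J$. Then $\iota=(f,0)$ is horizontal and $\mathcal C=0$. In suitable orthonormal coordinates for $y$, the second case of Lemma~\ref{lem:I} applies with $\Lambda=\operatorname{diag}(\varkappa_iy_i)$. Write $\int_{\Lambda_{\max}}^\alpha=\int_0^\alpha-\int_0^{\Lambda_{\max}}$. After integration in $y$ the first term does not depend on the $\varkappa_i$, by parity. By \eqref{eq:defH} and Theorem~\ref{thm:inv}, the tube volumes of two such embeddings differ by $r^{Q+1}$ times a non-zero constant times the difference of the integrals $\int_S\mathcal E(\varkappa)$, up to $o(r^{Q+1})$. Here
\[
\mathcal E(\varkappa):=\int_{|y|<1}\rho^{k+2}\int_0^{\Lambda_{\max}}\det(x-\Lambda)\de x\de y .
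\]
The function $\mathcal E$ is continuous and positively homogeneous of degree $k+1$. For $\varkappa=(\pm1,0,\dots,0)$ the inner integral is $-|y_1|^{k+1}/(k(k+1))$ where $\pm y_1>0$, and it is non-positive elsewhere. Hence, for fixed $\gamma_2,\dots,\gamma_k$, we have $\mathcal E\le C-c|\varkappa_1|^{k+1}$ with $c>0$. Since $\int|\varkappa_1|^{k+1}$ can be arbitrarily large, $\int_S\mathcal E$ is not the same for all choices of $\gamma_1$.

\textbf{Proof of (iii).} Let $f:\R/L\mathbb Z\to\R^{2d}$ be a simple closed unit-speed curve which contains a straight segment. Choose a function $\varphi$ with $\int\varphi=-\frac12\int\ip{Jf}{\dot f}$ and with exactly two zeros $u_1,u_2$. We require that they lie in the segment, and that $\varphi$ be affine near each of them. Choose $u_0$ with $\ddot f(u_1+u_0)\ne0$. Both $f$ and $f(\cdot+u_0)$ lift to closed embedded curves with $g=du^2$ and $\vartheta=\varphi\,du$. These satisfy (C), and their relaxed tubes have the same volume.

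By Lemma~\ref{lem:I}, the integral in \eqref{eq:defC} is the sum of a term independent of $\ddot f$ and of
\[
\int_{y\perp\dot f,\ |y|<1}\Big(\tfrac13\ip{e^{-J\tau/2}y}{\ddot f}^2\rho^3+\tfrac1{45}\sin^2(\tau/2)\ip{\ddot f}{J\dot f}^2\rho^5\Big)\de y .
\]
This is positive if $\ddot f\neq0$. Indeed, if the second summand vanishes, then $e^{J\tau/2}\ddot f\perp\dot f$ and the first does not. So it is zero at both characteristic points of the first curve, and positive at one of the second.
\end{proof}

\section{Complete asymptotic expansions}\label{sec:exp}

Let $M$ be a contact sub-Riemannian manifold, with Hamiltonian $H$. As in \cite{BRR}, $AS$ is the annihilator bundle of $S$ and $E:AS\to M$ is the normal exponential map. Non-constant curves in $M$ are never abnormal. So, by the transversality condition, every minimizer from $S$ has the form $u\mapsto E(u\lambda)$, $u\in[0,1]$, with $\lambda\in AS$, and its length is $\sqrt{2H(\lambda)}$. We use the following result.

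\begin{thm}[Comte--Lion--Rolin \cite{CLR}]\label{thm:CLR}
Let $X\subset\R\times\R^n$ be bounded and subanalytic. The volume of the slice $X_r$ is a polynomial in globally subanalytic functions of $r$ and in the logarithms of such functions.
\end{thm}

By Puiseux's theorem, for small $r>0$ this volume is a finite sum $\sum_lA_l(r^{1/N})(\log r)^l$, where $N$ is a positive integer and the $A_l$ are convergent Laurent series with finite principal part. We will apply this to polynomial approximations of the structure; subanalyticity of polynomial models is also used in \cite{BJT}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
There are finitely many characteristic points, and they are treated independently. To simplify the notation we assume that there is only one, $q_0$. Let $k=\dim S$.

\textbf{Step 1: coordinates and blow-up.} Take coordinates $(x,z)$ centred at $q_0$, where the distribution is $\ker dz$. Take a local orthonormal frame $X_1,\dots,X_{2d}$, and the contact form with $\theta(\partial_z)=1$. Describe covectors by $h_i=\ip\lambda{X_i}$ and $\tau=\ip\lambda{\partial_z}$. Write $d\iota=\sum P_iX_i+\vartheta\,\partial_z$. Near $q_0$ the map $P=(P_i):T_qS\to\R^{2d}$ is injective, and $AS=\{\ip hP+\tau\vartheta=0\}$. Let $y$ be the vector in the image of $P$ with $\ip yP=\vartheta$. Then $h=-\tau y+\nu$, with $\nu$ orthogonal to that image. Using orthonormal frames, we regard $y\in\R^k$ and $\nu\in\R^{m-1}$. By non-degeneracy $y$ is a chart of $S$ near $q_0$. So $(y,\tau,\nu)$ is a chart of $AS$, in which
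\[
2H=\tau^2|y|^2+|\nu|^2 .
\]

Let $D_\varepsilon(x,z)=(\varepsilon x,\varepsilon^2z)$. The fields $\varepsilon(D_{1/\varepsilon})_*X_i$, the measures $\mu_\varepsilon:=\varepsilon^{-Q}D_\varepsilon^*\mu$ and the embeddings $y\mapsto D_{1/\varepsilon}\iota(\varepsilon y)$ depend smoothly on $\varepsilon$, up to $\varepsilon=0$. For all small $\varepsilon\ge0$ they define a contact structure and a submanifold $S_\varepsilon$, whose only characteristic point is $y=0$. Let $\delta_\varepsilon$ be the distance from $S_\varepsilon$. The normal exponential map $E_\varepsilon(y,\tau,\nu)=D_{1/\varepsilon}E(\varepsilon y,\tau,\varepsilon\nu)$ is smooth up to $\varepsilon=0$ as well. Write $E^*\mu=\mathcal I\,dy\,d\tau\,d\nu$. The density of $E_\varepsilon^*\mu_\varepsilon$ is $\varepsilon^{-2}\mathcal I(\varepsilon y,\tau,\varepsilon\nu)$, so $\mathcal I=O(|y|^2+|\nu|^2)$. On bounded sets, and uniformly in $\varepsilon$, the ball-box theorem bounds the distance by $C|\cdot|^{1/2}$ and shows that balls of radius $t$ have measure comparable to $t^Q$.

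\textbf{Step 2: away from $q_0$.} We claim that there is $R\ge1$ with the following property, for small $r$. If $\sqrt{2H(\lambda)}<r$ and $\lambda$ is not based in $\{|y|\le Rr\}$, then $d_\lambda E$ is invertible and $\lambda$ is the only minimizing covector with endpoint $E(\lambda)$.

We use the argument of \cite[Thm.\ 1.1]{BRR} with a parameter. The map $E_\varepsilon$ has full rank along the zero section over the non-characteristic annulus $\frac12\le|y|\le2$. By the inverse function theorem and compactness, there is $c>0$ such that it embeds $\{\sqrt{2H}<c\}$ over this annulus, for all $\varepsilon\in[0,\varepsilon_0]$. If $\lambda$ lies in this set and over $|y|=1$, any minimizer from $S_\varepsilon$ to $E_\varepsilon(\lambda)$ has length less than $c$. So it starts over the annulus, provided $c$ is small, and it must be given by $\lambda$. Scaling back with $\varepsilon=|y|$ proves the claim over $\{|y|\le\varepsilon_0\}$, with $R=1/c$. Over the rest of $S$ no scaling is needed.

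Fix a box $\mathcal K$ which contains $D_{1/r}E(\lambda)$ whenever $\sqrt{2H(\lambda)}<r$ and $|y|\le Rr$. Given $N$, let $\chi\ge0$ be a semialgebraic $C^N$ function, equal to $1$ on $\mathcal K$ and supported in $2\mathcal K$. Put $\chi_r:=\chi\circ D_{1/r}$. By the claim,
\begin{equation}\label{eq:split}
\mu(T(r))=r^Q\phi(r)+\int_{\{\sqrt{2H}<r\}}(1-\chi_r\circ E)\,|E^*\mu|,\qquad\phi(r):=\int_{\{\delta_r<1\}}\chi\de\mu_r .
\end{equation}
Near $q_0$ the last integrand vanishes unless $|y|>Rr$, hence unless $|\tau|<1$. On that region $\mathcal I$ has no zeros. Its sign depends at most on $y/|y|$, and we absorb it in $\mathcal I$. Let $\psi(y)$ be a smooth cut-off equal to $1$ near $0$. The integral in \eqref{eq:split} is the sum of three terms. The first has weight $1-\psi$, and by rescaling the fibres it is $r^m$ times a smooth function of $r$. The second is
\[
-\int_{\{\sqrt{2H}<r,\ |\tau|\le1\}}(\chi_r\circ E)\,\mathcal I=-r^Q\int_{\{\sqrt{2H}<1,\ |\tau|\le1\}}(\chi\circ E_r)\,r^{-2}\mathcal I(ry,\tau,r\nu),
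\]
which is $r^Q$ times a $C^N$ function of $r\ge0$. The third is
\[
I(r):=\int_{\{\tau^2|y|^2+|\nu|^2<r^2,\ |\tau|\le1\}}\psi\,\mathcal I\de y\de\tau\de\nu .
\]

\textbf{Step 3: the expansion of $I$.} This is a case of the singular asymptotics lemma \cite{BS}; we give the argument. Consider the part $\tau>0$, the other being analogous. Let $\Phi(\varrho,\tau,\nu)$ be $\varrho^{k-1}$ times the integral of $\psi\mathcal I$ over the directions of $y$, where $\varrho=|y|\le\varrho_0$. With $\varsigma=\tau\varrho$, our part of $I(r)$ is the integral over $\{\varsigma>0,\ \varsigma^2+|\nu|^2<r^2\}$ of
\[
\int_\varsigma^{\varrho_0}\Phi(\varrho,\varsigma/\varrho,\nu)\frac{\de\varrho}\varrho .
\]
By Taylor's formula, for any $n$,
\[
\Phi=\sum_{j<n}\varrho^jA_j(\tau,\nu)+\sum_{j<n}\tau^j\varrho^nB_j(\varrho,\nu)+O\big((\varrho\tau)^n\big),
\]
with smooth $A_j,B_j$. The terms with $B_j$ contribute smooth functions of $(\varsigma,\nu)$, and the error contributes $O(\varsigma^n|\log\varsigma|)$. The term with $A_j$ contributes $\varsigma^j\int_{\varsigma/\varrho_0}^1\tau^{-j-1}A_j\de\tau$. This is a smooth function minus $\Phi_j(\nu)\varsigma^j\log\varsigma$, where $\Phi_j$ is the Taylor coefficient of $\varrho^j\tau^j$ in $\Phi$. Hence $I(r)$ has a complete expansion in $r^j$ and $r^j\log r$, with integers $j\ge m$. Since $\Phi$ vanishes to order $k+1$ in $(\varrho,\nu)$, logarithms occur only for $j\ge m+k+1=Q$.

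\textbf{Step 4: stability of $\phi$.} Let $\mathcal A_t:=\{|\delta_r-1|\le t\}$. We claim that $\mu_r(\mathcal A_t\cap2\mathcal K)\le Ct^c$, where $c>0$ does not depend on $r$ or $N$. This is the usual annular decay argument, cf.\ \cite{Buckley}. Let $t\le\frac1{10}$ and $p\in\mathcal A_t$, and move from $p$ towards $S_r$ for a length $4t$ along a minimizer. The ball of radius $t$ about the point we reach lies in $B(p,5t)\cap(\mathcal A_{6t}\setminus\mathcal A_t)$. Let $X$ be bounded, and let $X'$ be its $5t$-neighbourhood. Applying this to a maximal $10t$-separated subset of $\mathcal A_t\cap X$, we get
\[
\mu_r(\mathcal A_t\cap X)\le C\mu_r\big((\mathcal A_{6t}\setminus\mathcal A_t)\cap X'\big),\qquad\text{so}\qquad\mu_r(\mathcal A_t\cap X)\le\frac C{C+1}\,\mu_r(\mathcal A_{6t}\cap X').
\]
The claim follows by iteration.

Replace the frame, the density of $\mu$ and $\iota$ by their Taylor polynomials of degree $N$ at $q_0$, and let $\phi_N$ be the resulting function. The rescaled data change by $O(r^{N-1})$ on bounded sets. By Gronwall's lemma and the ball-box bound, $\delta_r$ changes by $O(r^{(N-1)/2})$ on $2\mathcal K$. Therefore
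\begin{equation}\label{eq:phiN}
\phi(r)=\phi_N(r)+O(r^{c(N-1)/2}).
\end{equation}
The same comparison shows that $\delta_r(p)$ is jointly continuous in $(r,p)$, and that $\phi$ is continuous at $r=0$.

\textbf{Step 5: the expansion of $\phi_N$.} We now work with the polynomial data, and with $r\in[0,r_0]$. The covectors of the minimizers from $S_r$ to $2\mathcal K$ of length between $\frac12$ and $1$ are bounded by a constant $C_1$, cf.\ \cite{Agrachev}. Otherwise, along a sequence with unbounded covectors, the controls would converge weakly, and the curves and the normalized lifts uniformly. The limit would be a non-constant abnormal curve.

Consider the covectors annihilating $S_r$ with $2H\le1$ and $|\lambda|\le C_1$, based in a large compact set. Their image under the analytic map $(r,\lambda)\mapsto(r,E_r(\lambda))$ is subanalytic. It is contained in $\{\delta_r\le1\}$, and it contains $\{\frac12\le\delta_r\le1\}$ within $[0,r_0]\times2\mathcal K$. The compact part of $\{\delta_r\le\frac12\}$ in $[0,r_0]\times2\mathcal K$ can be covered by finitely many closed boxes on which $\delta_r<1$. Hence $\{(r,p)\in[0,r_0]\times2\mathcal K\mid\delta_r(p)\le1\}$ is subanalytic. The level sets $\{\delta_r=1\}$ are null by Step 4. So $\phi_N(r)$ is the volume of a slice of a bounded subanalytic set, namely the subgraph of $\chi$ times the density. By Theorem~\ref{thm:CLR}, $\phi_N$ has an expansion in $r^\gamma(\log r)^l$ with rational $\gamma$. Since it has a limit at $0$, all terms but the constant one have $\gamma>0$.

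By \eqref{eq:split} and \eqref{eq:phiN}, we have proved \eqref{eq:exp} up to an order which tends to infinity with $N$. Asymptotic expansions are unique, so the coefficients do not depend on $N$.

For half-tubes, note that a minimizer from $S$ stays on the side towards which its covector points. So in Steps 2 and 3 we keep only the outward covectors, which near $q_0$ correspond to one sign of $\tau$. In Steps 4 and 5 we intersect with one side of $S_r$, which is a graph over $x$. This side is subanalytic for polynomial data, and the Taylor approximation changes it by a set of measure $O(r^{N-1})$.
\end{proof}

\begin{prop}\label{prop:log}
Let $M=\He$, and for each characteristic point $q$ put
\[
\beta_q:=\frac{\omega_{2d}}{Q\,|\det\bar\nabla\vartheta|}\operatorname*{Res}_{\tau=0}\frac{s^{2d}\det(a-\tau\sigma)}{\tau^{k+2}} .
\]
For tubes, $\beta=2\sum_q\beta_q$ if $k$ is odd, and $\beta=0$ if $k$ is even. For half-tubes, $\beta=\sum_q\pm\beta_q$, with the plus sign where $\partial_z$ points out of $\Omega$.
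\end{prop}
\begin{proof}
By Step 3, the part $\tau>0$ contributes $-\operatorname{Res}_0\Theta$ to $\beta$. Here $\Theta(\tau)$ is the integral over $\{\tau^2|y|^2+|\nu|^2<1\}$ of the part of $\mathcal I$ which is quadratic in $(y,\nu)$. As in Lemma~\ref{lem:volume}, this part is $s^{2d}\mathcal J/|\det\bar\nabla\vartheta|$, computed with $A=a-\tau\sigma$ and $v=\ip{(\frac a\tau+\frac12J)h}{df}$. The map $\frac a\tau+\frac12J$ is a similarity of ratio $1/(\tau s)$, and $\de h=\tau^k\de y\de\nu$. Hence, by \eqref{eq:ids},
\[
\frac{Q|\det\bar\nabla\vartheta|}{\omega_{2d}}\,\Theta=\frac{s^{2d}}{\tau^k}\Big(2d\,b\det A+\frac{\tr\adj A}{\tau^2s^2}\Big)=-\Big(\frac{s^{2d}\det A}{\tau^{k+1}}\Big)'-\frac{s^{2d}\det A}{\tau^{k+2}} .
\]
So this contribution is $\beta_q$. For $\tau<0$ we replace $\sigma$ by $-\sigma$, which multiplies it by $(-1)^{k+1}$.
\end{proof}

\begin{rmk}
For the surface $z=\frac14(a_1x_1^2+a_2x_2^2)$ in the three-dimensional Heisenberg group we get $\beta_q=\pi(a_1+a_2)/(12|1+a_1a_2|)$, which is the value found in \cite{BBR}.
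\end{rmk}

\end{document}
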